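\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\dG}{d\Gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The weight of proper condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A necessary and sufficient criterion is given for the appearance of proper condensates in the limit points of an arbitrary sequence of normal bosonic states. The largest weight of such condensates equals the threshold weight that has to be removed from the states in order to make their one-particle density matrices uniformly bounded. A second threshold gives a sharp lower bound valid for all limit points. It follows that an Onsager--Penrose fraction $\delta$ always leads to a proper condensate of weight at least $\delta$. This constant is optimal, and no assumption on the condensate wave functions is needed. The method is applied to interacting canonical ensembles in a harmonic trap in up to three dimensions. For every $C^2$ pair potential of finite range, of any sign, and at every temperature, all limit states contain a proper condensate of weight one.
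\end{abstract}

\section{Introduction}

According to Penrose and Onsager \cite{PeOn}, a sequence of $n$-particle states is condensed if some normalized wave functions $f_n$ are occupied, in the mean, by a fraction $\delta>0$ of the particles. Buchholz \cite{Bu1}, continuing work with Bahns \cite{BaBu}, introduced a different notion. It refers to the limit points of the sequence on the resolvent algebra \cite{BuGr}. A primary state contains a \emph{proper condensate} if the resolvents of some number operator $a^*(f)a(f)$ vanish in it. A general state contains such components with a certain weight between $0$ and $1$.

\medskip
The two notions are linked by \cite[Prop.~4.2]{Bu1}. If $f_n$ does not depend on $n$, some limit point contains a proper condensate, and the proof bounds its weight from below by $\delta/2$. Varying functions $f_n$ are covered there only if the wave functions with bounded mean occupation form a closed subspace of finite codimension \cite[Lem.~4.1]{Bu1}. Later work showed that macroscopic occupation is not necessary for proper condensation \cite{Bu2,Bu3}, and it was pointed out that divergent mean occupation is not sufficient \cite{Bu3}. The notions are compared once more in \cite{Bu4}. To our knowledge, no exact relation between proper condensates and one-particle density matrices has been given.

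\medskip
We establish such a relation in Theorem~\ref{t.main}. Let $\Lambda_\eps$ be the largest eigenvalue of the one-particle density matrix, minimized over all modifications of the state of weight at most $\eps$. The maximal weight of proper condensates in the limit points is exactly the value of $\eps$ at which $\Lambda_\eps$ ceases to be unbounded along the sequence. The value at which $(1+\Lambda_\eps)^{-1}$ ceases to be summable is a sharp lower bound for the weight in all limit points. As a consequence, \cite[Prop.~4.2]{Bu1} holds for arbitrary functions $f_n$ and with the optimal weight $\delta$ (Theorem~\ref{t.op}).

\medskip
Since macroscopic occupation is no longer required, interacting systems become accessible. The canonical ensembles in a fixed harmonic trap have equilibrium states as limit points \cite{Bu3}. In the epilogue of \cite{Bu4} it is asked whether these contain condensates, and proper condensation is expected for attractive as well as repulsive forces of short range. We prove that every limit point contains a proper condensate of weight one, in dimension $s\le3$ and for all $C^2$ potentials of finite range (Theorem~\ref{t.trap}).

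\medskip
Several ideas are taken from other fields. Minimizing over nearby states is customary in quantum information theory \cite{Re}. Lemma~\ref{l.bound} is a bosonic version of the factorization theorem of Nikishin and Maurey \cite{Ni,Ma} and follows its scheme of randomization and separation. The summability condition goes back to Ball's complex plank theorem \cite{Ba} and its application to weak cluster points by Kadets \cite{Ka}. The variational argument in Lemma~\ref{l.plank} is adapted from Ortega-Moreno's proof of Ball's theorem \cite{Or}.

\medskip
The criterion is established in Sect.~2 and compared with macroscopic occupation in Sect.~3. Sect.~4 treats the interacting ensembles, and Sect.~5 records what remains open.

\section{An exact criterion for proper condensation}

\subsection{Weights and smoothed eigenvalues}

We write $N(f)\doteq a^*(f)a(f)$ for $f\in L^2(\RR^s)$. The symbols $\Gamma$ and $\dG$ denote second quantization, and $N(\cE)$ counts the particles in a subspace $\cE$. As in \cite{Bu1}, the algebra of observables $\fA$ contains all $C_0$-functions of each $N(f)$. Limit points of sequences of states are taken in the weak-$*$ topology. We fix a closed subspace $\cK\subset L^2(\RR^s)$, for example $L^2(O)$ for a bounded or unbounded region~$O$.

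\medskip
Let $\omega$ be a state on $\fA$. In its GNS representation, $(1+tN(f))^{-1}$ increases for $t\searrow0$ to a central projection $P(f)$ \cite[Prop.~2.1]{Bu1}. The operators $e^{-tN(f)}$ have the same limit, since
\begin{equation}\label{e.elem}
e^{-x}\le(1+x)^{-1}\le e^{-\theta x}+\theta,\qquad x\ge0,\ \theta>0 .
\end{equation}

\noindent\textbf{Definition:} The \emph{weight} of proper condensates in $\omega$ is given by
\[
w_\omega(f)\doteq1-\omega(P(f))=\lim_{t\searrow0}\omega(1-e^{-tN(f)}),\qquad
w_\omega(\cK)\doteq\sup_{f\in\cK}w_\omega(f).
\]

Thus $w_\omega(f)=1$ means that $\omega((\mu+N(f))^{-1})=0$ for all $\mu>0$. The functions with $w_\omega(f)=0$ are called regular; they form a linear space \cite[Lem.~2.2]{Bu1}.

\begin{lemma}\label{l.generic}
Given $f,h$, one has $P(h+\zeta f)=P(f)P(h)$ for all but countably many $\zeta\in\CC$.
\end{lemma}

\begin{proof}
Applying \cite[Lem.~2.2]{Bu1} to the vector states in the range of $P(f)P(h)$, we get $P(f)P(h)\le P(g)$ for all $g$ in the span of $f,h$. So the product depends only on this span, and
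$P(h+\zeta f)P(h+\zeta'f)=P(f)P(h)$ for $\zeta\ne\zeta'$. The central projections $P(h+\zeta f)-P(f)P(h)$ are therefore mutually orthogonal. Since the GNS vector separates the center, only countably many are different from $0$.
\end{proof}

The projections $1-P(f)$, $f\in\cK$, thus form a directed set, and $w_\omega(\cK)$ is the expectation value of their supremum. It is the total fraction of $\omega$ carrying a proper condensate in $\cK$.

\medskip
A state is called \emph{normal} if it is given by a density matrix $\rho$ on Fock space. We represent it by the unit vector $\Psi=\rho^{1/2}$ in the space of Hilbert--Schmidt operators, on which all Fock space operators act by left multiplication.

\medskip\noindent\textbf{Definition:} For normal $\omega$ and $\eps\ge0$, the \emph{smoothed largest eigenvalue} is
\begin{equation}
\Lambda_\eps(\omega)\doteq\inf_{\|\Phi-\Psi\|^2\le\eps}\ \ \sup_{f\in\cK,\ \|f\|=1}\|a(f)\Phi\|^2 .
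\end{equation}

Here $\|a(f)\Phi\|=\infty$ if $\Phi$ is not in the domain of $a(f)$. The number $\Lambda_0$ is the norm of the one-particle density matrix compressed to $\cK$. If $Q$ is a projection with $\omega(Q)\ge1-\eps$, then $\Phi=Q\Psi$ is admissible, so one may discard any event of probability $\eps$. In particular, $\Lambda_\eps$ is finite for $\eps>0$, as one sees by cutting off the particle number. It decreases with $\eps$.

\subsection{Occupation of single wave functions}

Let $\omega$ be normal and let $\cE\subset L^2(\RR^s)$ have finite dimension $d$. The Husimi measure of $\omega$ on $\cE$ is the probability measure $d\nu(v)=\pi^{-d}\la\Omega_v,\rho_\cE\,\Omega_v\ra\,dv$. Here $\rho_\cE$ is the reduced density matrix on the Fock space over $\cE$, and $\Omega_v$ are the normalized coherent vectors.

\begin{lemma}\label{l.husimi}
Let $B\ge0$ be an operator with range in $\cE$. Then
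\[
e^{-\Tr B}\,\omega(e^{-\dG(B)})\le\int e^{-\la v,Bv\ra}\,d\nu(v).
\]
If $B\le1$, the integral is at most $\omega(2^{-\dG(B)})$.
\end{lemma}

\begin{proof}
For a single mode, computing matrix elements between number states gives
\[
\pi^{-1}\int e^{-b|v|^2}|\Omega_v\ra\la\Omega_v|\,dv=(1+b)^{-N-1}.
\]
If $B$ has eigenvalues $b_j$ and orthonormal eigenvectors $e_j$, the integral thus equals $\omega(\prod_j(1+b_j)^{-N(e_j)-1})$. Now use $1+b\le e^b$, and $2^b\le1+b$ for $0\le b\le1$.
\end{proof}

The next lemma compares $\Lambda_\eps$ with occupation probabilities. In its second part, one may discard a different event for each wave function. The assertion is that a single modification of almost the same weight serves all of them.

\begin{lemma}\label{l.bound}
Let $\omega$ be normal, $\eps\ge0$ and $0<t,\eta\le1$.
\begin{itemize}
\item[(i)] For $f\in\cK$ one has $\omega(1-e^{-tN(f)})^{1/2}\le\eps^{1/2}+(t\Lambda_\eps(\omega))^{1/2}\|f\|$.
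\item[(ii)] If $\omega(1-e^{-tN(f)})\le\eps$ for all normalized $f\in\cK$, then $\Lambda_{\eps+\eta}(\omega)\le54/(\eta^3t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $1-e^{-x}\le\min(1,x)$, the triangle inequality gives for every $\Phi$
\begin{equation}\label{e.triangle}
\omega(1-e^{-tN(f)})^{1/2}\le\|\Phi-\Psi\|+t^{1/2}\|a(f)\Phi\| .
\end{equation}

(ii) Put $L=54/(\eta^3t)$, $r=\eta t/6$ and $\theta=\eta/3$. Let $B\ge0$ have trace $1$ and finite dimensional range $\cE\subset\cK$. For $g\in\cE$ we have
\[
\omega(e^{-rN(g)})\ge1-\eps-r\|g\|^2/t .
\]
This follows from the assumption if $r\|g\|^2\le t$ and is trivial otherwise. Lemma~\ref{l.husimi} then yields
\[
\int e^{-r|\la v,g\ra|^2}d\nu(v)\ge\omega(e^{-rN(g)})-r\|g\|^2\ge1-\eps-2r\|g\|^2/t .
\]
We average over the centered complex Gaussian vector $g$ with covariance $B$ and obtain
\[
\int(1+r\la v,Bv\ra)^{-1}d\nu(v)\ge1-\eps-\eta/3 .
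\]
By \eqref{e.elem} and Lemma~\ref{l.husimi}, it follows that $\omega(2^{-\theta r\,\dG(B)})\ge1-\eps-2\eta/3$. Since $2^{-\theta rL}=2^{-3/\eta}<\eta/3$, the spectral projection $Q=1(\dG(B)\le L)$ satisfies $\omega(1-Q)<\eps+\eta$.

Let $\mathcal C$ be the convex set of vectors $\Phi$ with bounded particle number and $\|\Phi-\Psi\|^2\le\eps+\eta$. Cutting off the particle number in $Q\Psi$, we find for each $B$ some $\Phi\in\mathcal C$ with
\begin{equation}\label{e.B}
\la\Phi,\dG(B)\Phi\ra\le L .
\end{equation}

Now let $f_1,\dots,f_m\in\cK$ be normalized and let $L'>L$. The set of $y\in\RR^m$ which dominate $(\|a(f_i)\Phi\|^2)_{i}$ componentwise for some $\Phi\in\mathcal C$ is convex. If it did not meet the open set $\{\max_iy_i<L'\}$, there would be a probability vector $(p_i)$ with $\sum_ip_i\|a(f_i)\Phi\|^2\ge L'$ on $\mathcal C$. This contradicts \eqref{e.B} for $B=\sum_ip_i|f_i\ra\la f_i|$.

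Hence the sets $\{\Phi:\|\Phi-\Psi\|^2\le\eps+\eta,\ \|a(f)\Phi\|^2\le L'\}$, with normalized $f\in\cK$ and $L'>L$, have the finite intersection property. They are bounded, convex and closed, so they are weakly compact and have a common element.
\end{proof}

The wave functions that are highly occupied in different states need not be related to each other. They can nevertheless be replaced by a single one, without loss of weight.

\begin{lemma}\label{l.plank}
Let $\omega_n$ be normal states, let $f_n\in\cK$ be normalized, and let $\lambda_n\ge2$ satisfy $\sum_n1/\lambda_n<\infty$. Put $p_n\doteq\omega_n(1-e^{-N(f_n)/\lambda_n})$. There is some $f\in\cK$ such that $w_\omega(f)\ge\liminf_np_n$ for every limit point $\omega$.
\end{lemma}

\begin{proof}
Choose $c_n>0$ with $\sum_nc_n\le1$ and $y_n\doteq(c_n\lambda_n)^{1/3}\to\infty$. Omitting finitely many states, we may assume $y_n\ge2$. Fix $m$ and let $\nu_n$ be the Husimi measure of $\omega_n$ on the span $\cE$ of $f_1,\dots,f_m$. Let $\nu_n'$ be its restriction to a ball of measure at least $1-1/y_n$. The function
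\[
F(g)\doteq\sum_{k\le m}c_k\int\ln(1+|\la v,g\ra|^2)\,d\nu_k'(v)-\|g\|^2
\]
attains its maximum on $\cE$ at some $g=g_m$. Since its radial derivative vanishes there, $\|g\|^2\le\sum_kc_k\le1$.

Fix $n\le m$ and put
\[
\Delta(v)\doteq\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,
\ln\frac{1+|\la v,g+c_n^{1/2}e^{i\vartheta}f_n\ra|^2}{1+|\la v,g\ra|^2}.
\]
The function $z\mapsto\ln(1+|z|^2)$ is subharmonic, so $\Delta\ge0$. Averaging $F(g+c_n^{1/2}e^{i\vartheta}f_n)\le F(g)$ over $\vartheta$ gives $\sum_kc_k\int\Delta\,d\nu_k'\le c_n$, and therefore $\int\Delta\,d\nu_n'\le1$. On the other hand, Jensen's formula gives
\[
\Delta(v)\ge\ln\frac{c_n|\la v,f_n\ra|^2}{1+|\la v,g\ra|^2}.
\]
It follows that
\[
\nu_n'\bigl\{\,|\la v,f_n\ra|^2\ge\lambda_n/y_n,\ \ 1+|\la v,g\ra|^2\le y_n\bigr\}\le1/\ln y_n .
\]
By Lemma~\ref{l.husimi}, $\int e^{-2|\la v,f_n\ra|^2/\lambda_n}d\nu_n\le1-p_n$, whence
\[
\nu_n\{|\la v,f_n\ra|^2<\lambda_n/y_n\}\le1-p_n+2/y_n .
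\]
Together these bounds imply
\[
\int e^{-t|\la v,g\ra|^2}d\nu_n\le1-p_n+r_n(t),\qquad r_n(t)\doteq3/y_n+1/\ln y_n+e^{-t(y_n-1)} .
\]
The remainder does not depend on $m$ and vanishes for $n\to\infty$.

For $0\le B\le1/2$ one has $e^{-2\dG(B)}\le\Gamma(1-B)\le e^{-\dG(B)}$. So Lemma~\ref{l.husimi} yields, for $0<t\le1/2$ and $m\ge n$,
\[
\omega_n\bigl(\Gamma(1-t|g_m\ra\la g_m|)\bigr)\le e^t(1-p_n+r_n(t)).
\]
A subsequence of the $g_m$ converges weakly to some $f\in\cK$ with $\|f\|\le1$. Along it the contractions $\Gamma(1-t|g_m\ra\la g_m|)$ converge weakly to $\Gamma(1-t|f\ra\la f|)$, as one checks on product vectors. Since $\omega_n$ is normal, we obtain $\omega_n(e^{-2tN(f)})\le e^t(1-p_n+r_n(t))$ for all $n$. We pass to a limit point and then let $t\searrow0$.
\end{proof}

\subsection{The range of weights}

Given normal states $\omega_n$, we define two thresholds $w_-\le w_+$ by
\begin{align}
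w_+&\doteq\sup\{\,0<\eps<1:\ \limsup\nolimits_n\Lambda_\eps(\omega_n)=\infty\,\},\\
w_-&\doteq\sup\{\,0<\eps<1:\ \textstyle\sum_n(1+\Lambda_\eps(\omega_n))^{-1}<\infty\,\},
\end{align}
where $\sup\emptyset=0$. The index $n$ need not be a particle number.

\begin{theorem}\label{t.main}
Let $\omega_n$, $n\in\NN$, be any sequence of normal states.
\begin{itemize}
\item[(i)] The maximum of $w_\omega(\cK)$ over all limit points $\omega$ exists and equals $w_+$. The functions $f$ with $w_\omega(f)=w_+$ for some limit point $\omega$ form a dense $G_\delta$-subset of $\cK$.
\item[(ii)] There is a function $f\in\cK$ such that $w_\omega(f)\ge w_-$ for every limit point $\omega$.
\item[(iii)] Let $\cK=L^2(\RR^s)$. The states can be translated individually in space, which does not change any $\Lambda_\eps(\omega_n)$, such that some limit point satisfies $w_\omega(\cK)=w_-$.
\end{itemize}
\end{theorem}

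\noindent\textbf{Remark:} In particular, all functions in $\cK$ are regular in all limit points if and only if $\sup_n\Lambda_\eps(\omega_n)<\infty$ for every $\eps>0$. This supplies a converse to \cite[Lem.~4.1(i)]{Bu1}. If the sequence converges, its limit has weight exactly $w_+$.

\begin{proof}
(ii) We may assume $w_->0$. Let $0<\eta_n<w_-/2$ tend to $0$ so slowly that
\[
\textstyle\sum_n\eta_n^{-3}\,(1+\Lambda_{w_--\eta_n}(\omega_n))^{-1}<\infty ,
\]
and put $\lambda_n\doteq\eta_n^3\Lambda_{w_--\eta_n}(\omega_n)/55$. After omitting finitely many terms, we have $\lambda_n\ge2$ and $\sum_n1/\lambda_n<\infty$. By Lemma~\ref{l.bound}(ii) with $t=1/\lambda_n$, there must be normalized $f_n\in\cK$ with $\omega_n(1-e^{-N(f_n)/\lambda_n})>w_--2\eta_n$. Now Lemma~\ref{l.plank} applies.

\medskip
(i) If $w_+<\eps<1$, the numbers $\Lambda_\eps(\omega_n)$ are bounded, and Lemma~\ref{l.bound}(i) gives $w_\omega(\cK)\le\eps$ for all limit points. Hence $w_\omega(\cK)\le w_+$.

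If $w_+>0$, we choose a subsequence with $\Lambda_{w_+-1/k}(\omega_{n_k})\ge2^k$ for large $k$. Its lower threshold is $w_+$. So (ii) provides a limit point $\omega$ and a function $f$ with $w_\omega(f)=w_+$. By Lemma~\ref{l.generic}, every $h\in\cK$ is a limit of functions $h+\zeta f$ with the same property. Finally, by monotonicity in $t$, the set of functions in the statement coincides with
\[
\bigcap_{k}\bigcup_{n\ge k}\{f\in\cK:\ \omega_n(1-e^{-N(f)/k})>w_+-1/k\},
\]
and the sets in braces are open.

\medskip
(iii) We may assume $w_-<1$. Let $\eps_n>w_-$ tend to $w_-$ so slowly that $L_n\doteq1+\Lambda_{\eps_n}(\omega_n)$ satisfies $\sum_n1/L_n=\infty$. There are vectors $\Phi_n$ with bounded particle number such that $\|\Phi_n-\Psi_n\|^2\le\eps_n+1/n$ and $\|a(f)\Phi_n\|^2\le L_n\|f\|^2$ for all $f$. Their one-particle density matrices are of trace class. So there are balls $O_n$ with
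\[
\|a(f)\Phi_n\|\le L_n^{1/2}\,\|1_{O_n}f\|+\|f\|/n,\qquad f\in L^2(\RR^s).
\]
We translate $\omega_n$, $\Phi_n$ and $O_n$ so that the balls become disjoint.

For a finite set $\mathcal D$ of functions, the numbers $\sum_{f\in\mathcal D}\|1_{O_n}f\|^2$ are summable in $n$. Hence $\liminf_nL_n\sum_{f\in\mathcal D}\|1_{O_n}f\|^2=0$. The sets $\{n\ge k:\|a(f)\Phi_n\|\le1\text{ for }f\in\mathcal D\}$ are therefore non-empty and form a filter base. Let $\omega$ be the limit of the states along an ultrafilter containing them. By \eqref{e.triangle}, $\omega(1-e^{-tN(f)})^{1/2}\le w_-^{1/2}+t^{1/2}$ for all $f$. Thus $w_\omega(\cK)\le w_-$, and equality follows from (ii).
\end{proof}

\section{Consequences of macroscopic occupation}

We now turn to the Onsager--Penrose condition, which is the case $d_k=1$ of the following theorem. Larger values of $d_k$ allow the macroscopic occupation to be shared by many modes, as in generalized condensation \cite{BLP}.

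\begin{theorem}\label{t.op}
Let $\omega_k$ be normal states with $n_k$ particles. Let $\cE_k\subset\cK$ be arbitrary subspaces of dimension $d_k\ge1$ with $d_k/n_k\to0$, and put $\delta_k\doteq\omega_k(N(\cE_k))/n_k$.
\begin{itemize}
\item[(i)] For each $f$ in a dense $G_\delta$-subset of $\cK$ there is a limit point $\omega$ with $w_\omega(f)\ge\limsup_k\delta_k$. If $\cE_k=\CC f_0$ for all $k$, this also holds for $f=f_0$.
\item[(ii)] If $\sum_kd_k/n_k<\infty$, there is some $f\in\cK$ with $w_\omega(f)\ge\liminf_k\delta_k$ for every limit point $\omega$.
\item[(iii)] If $\sum_k1/n_k=\infty$, the states can be translated such that some limit point contains no proper condensate at all.
\end{itemize}
\end{theorem}

\begin{proof}
In the definition of $\Lambda_\eps(\omega_k)$ we may project $\Phi$ onto the $n_k$-particle space, since this increases neither $\|\Phi-\Psi_k\|$ nor $\|a(f)\Phi\|$. There $N(\cE_k)\le n_k$, so
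$\|N(\cE_k)^{1/2}\Phi\|\ge n_k^{1/2}(\delta_k^{1/2}-\eps^{1/2})$. Since $N(\cE_k)$ is a sum of $d_k$ operators $N(f)$ with normalized $f$, we obtain
\begin{equation}
\Lambda_\eps(\omega_k)\ge(n_k/d_k)\,(\delta_k^{1/2}-\eps^{1/2})^2,\qquad\eps\le\delta_k .
\end{equation}
So $w_+\ge\limsup_k\delta_k$, and $w_-\ge\liminf_k\delta_k$ in case (ii). In case (iii) we take $\cK=L^2(\RR^s)$ and get $w_-=0$ from $\Lambda_\eps(\omega_k)\le n_k$. Theorem~\ref{t.main} now gives all statements except the one about $f_0$. For normalized $f_0$, concavity of $x\mapsto1-e^{-tx}$ yields $\omega_k(1-e^{-tN(f_0)})\ge\delta_k(1-e^{-tn_k})$, which proves it.
\end{proof}

\noindent\textbf{Remark:} The weight in (i) cannot be improved. Take orthonormal functions $e_j$. Let $\omega_n$ be the mixture, with weights $\delta$ and $1-\delta$, of the state with $n$ particles in $e_1$ and the state with one particle in each of $e_1,\dots,e_n$. Its Onsager--Penrose fraction tends to $\delta$, and $\Lambda_\delta(\omega_n)\le1$. Hence $w_+=\delta$. If we let $\delta=\delta_n$ tend to $0$, however slowly, then $w_+=0$ although $\Lambda_0(\omega_n)\ge\delta_nn$. So no sublinear lower bound on the unsmoothed eigenvalue implies proper condensation.

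\medskip
For $d_k=1$, parts (ii) and (iii) are complementary, and the natural sequence $n_k=k$ falls under (iii). To reach all limit points of such a sequence, one has to restrict where the particles are in phase space. The following mild condition suffices. Several Gaussian functionals were used in a similar way by Shkarin \cite{Sh} to show that certain sequences of vectors are weakly closed.

\begin{proposition}\label{p.all}
Let $\omega_n$ be normal states, let $B\ge0$ be of trace class with range in $\cK$, and let $a>0$. Put $\delta\doteq\liminf_n\omega_n(1(\dG(B)>n^a))$. There is a finite dimensional subspace $\cL\subset\cK$ such that each limit point $\omega$ satisfies $w_\omega(f)\ge\delta$ for some $f\in\cL$.

If $\delta=1$, then $\omega_n((\mu+N(\cL))^{-1})\to0$ for $\mu>0$. Moreover, for some fixed $f\in\cL$ one has $\omega_n((\mu+N(f))^{-1})\to0$ along a subset of $\NN$ of density one.
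\end{proposition}

\begin{proof}
Write $B=\sum_jb_j|e_j\ra\la e_j|$ with orthonormal $e_j\in\cK$. The Husimi measures of $\omega_n$ on the spans of $e_1,\dots,e_J$ are consistent and define a measure $\nu_n$ on sequences $v=(v_j)$. Let $G_n\doteq\{v:\sum_jb_j|v_j|^2>n^{a/2}\}$. For large $n$, Lemma~\ref{l.husimi} applies to the truncations of $n^{-3a/4}B$, and monotone convergence gives
\[
e^{-n^{-a/4}}\,\nu_n(G_n^c)\le\omega_n\bigl(2^{-n^{-3a/4}\dG(B)}\bigr).
\]
Hence $\limsup_n\nu_n(G_n^c)\le1-\delta$.

Let $g_1,\dots,g_m\in\cK$ be independent complex Gaussian vectors with covariance $B$, and put $A\doteq\sum_i|g_i\ra\la g_i|$. Denote by $g_i^J$ their projections onto the span of $e_1,\dots,e_J$. For $t>0$ let
\[
Y_n\doteq\liminf_J\int_{G_n}e^{-t\sum_i|\la v,g_i^J\ra|^2}d\nu_n(v).
\]
The Gaussian mean of the integrand is $(1+t\sum_{j\le J}b_j|v_j|^2)^{-m}$. By Fatou's lemma and dominated convergence, the mean of $Y_n$ is at most $(tn^{a/2})^{-m}$. Lemma~\ref{l.husimi} gives, in the limit of large $J$,
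\begin{equation}\label{e.Y}
e^{-t\Tr A}\,\omega_n(e^{-t\,\dG(A)})\le\nu_n(G_n^c)+Y_n .
\end{equation}

We take $m>2/a$. Then, almost surely, $\sum_nY_n<\infty$ for every rational $t>0$. Fix such a sample and let $\cL$ be its span. The operator $N(\cL)$ commutes with $\dG(A)$ and $\dG(A)\le\|A\|N(\cL)$, so
\[
\limsup\nolimits_n\omega_n(e^{-t\|A\|N(\cL)})\le e^{t\Tr A}(1-\delta).
\]
Let $h_i$ be an orthonormal basis of $\cL$. For $t\searrow0$ we find $\omega(\prod_iP(h_i))\le1-\delta$ for every limit point. By Lemma~\ref{l.generic}, this product equals $P(f)$ for some $f\in\cL$.

If $\delta=1$, the last display shows that $N(\cL)$ diverges in probability, so the expectation values of its resolvents tend to $0$. For the final statement we use \eqref{e.Y} with $t=1$ and the single vector $g_1$. Then $\sum_nY_n/n<\infty$ almost surely, and we choose the sample accordingly. By Kronecker's lemma, the non-negative numbers $\omega_n(e^{-N(g_1)})$ tend to $0$ in the Ces\`aro mean, hence along a set of density one.
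\end{proof}

This covers the usual thermodynamic limit. Let $f_n$ be the normalized characteristic function of a cube about the origin, with volume proportional to $n$. Suppose that the $n$-particle states $\omega_n$ satisfy $\liminf_n\omega_n(N(f_n))/n\ge\delta$. Orthonormalize $f_1,f_4,f_9,\dots$ to obtain $e_1,e_2,\dots$, and let $\cE_n$ be spanned by the $e_j$ with $j^2\le n$. The distance of $f_n$ from $\cE_n$ tends to $0$. So $N(\cE_n)>n^{7/8}$ with probability at least $\delta-o(1)$. The proposition applies with $b_j=j^{-3/2}$ and $a=1/8$, and every limit point has weight at least $\delta$ in $L^2(\RR^s)$.

\section{Application to interacting canonical ensembles}

Let $h=p^2+x^2$ on $L^2(\RR^s)$, where $p=-i\nabla$. Other trap strengths reduce to this one by scaling. Let $W$ be a real, even $C^2$-function which vanishes for $|x|\ge r$. We consider
\begin{equation}
H=\sum_{i=1}^nh_i+V,\qquad V\doteq\sum_{i<k}W(x_i-x_k).
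\end{equation}
Let $\omega_n$ be the bosonic canonical ensemble at a fixed temperature $T\ge0$; for $T=0$ it is the ground state. Its density matrix is $\rho$, and $\Psi=\rho^{1/2}$. Constants $C$ do not depend on $n$.

\medskip
For probability measures $\xi$ on $\RR^s$ we put $\cW(\xi)\doteq\iint W(x-y)\,d\xi(x)d\xi(y)$ and $e_0\doteq\inf_\xi\cW(\xi)$. The potential is \emph{unstable} if $e_0<0$, as is the case for every non-zero $W\le0$. Otherwise it is \emph{stable}, and $V\ge-nW(0)/2$. It is \emph{superstable} \cite{Ru} if $V\ge c\sum_qn_q^2-Cn$ for some $c>0$, where $n_q$ are the particle numbers in the unit lattice cubes. This holds, for example, if $W\ge0$ and $W(0)>0$.

\begin{theorem}\label{t.trap}
Let $s\le3$, let $W$ be as above, of any sign, and let $T\ge0$. There is a finite dimensional subspace $\cL\subset L^2(\RR^s)$ such that
\[
\lim_n\omega_n((\mu+N(\cL))^{-1})=0,\qquad\mu>0 .
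\]
Every limit point $\omega$ satisfies $w_\omega(f)=1$ for some $f\in\cL$. For some fixed $f\in\cL$, one has $\omega_n((\mu+N(f))^{-1})\to0$ along a set of particle numbers of density one. If $W$ is superstable or unstable, one can choose $\cL\subset L^2(O)$ for a bounded region $O$.
\end{theorem}

We will verify the assumption of Proposition~\ref{p.all} with $\delta=1$. The estimates below express that $m$ particles in a bounded region have momenta of order $m^{1/4}$ at most. They then share about $m^{s/4}$ modes, which is much less than $m$ if $s\le3$.

\subsection{Replacement of a particle}

One cannot gain much energy in equilibrium by removing a particle and inserting it again. To state this precisely, we denote the energy of an inserted particle with normalized wave function $\varphi$ by
\[
Y[\varphi]\doteq\Bigl\la\varphi,\Bigl(h+\sum_{k>1}W(\,\cdot-x_k)\Bigr)\varphi\Bigr\ra .
\]
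It is a function of the other positions. We write $\varphi_y\doteq\varphi(\,\cdot-y)$.

\begin{lemma}\label{l.replace}
Let $n\ge3$. Let $u$ be a real Lipschitz function on $\RR^{sn}$, symmetric in $x_2,\dots,x_n$, and let $u_i$ arise from it by exchanging $x_1$ and $x_i$. Assume $\sum_iu_i^2\le n$ and $\sum_i|\nabla u_i|^2\le nD$, and put $\sigma\doteq u\rho u$. Then
\[
\Tr\sigma\Bigl(\tfrac12h_1+\sum_{k>1}W(x_1-x_k)\Bigr)\le\Tr\sigma Y+C(D+\ln n),
\]
where $C$ depends only on $s$ and $T$. Here $Y$ is any of the functions
\[
\text{(a)}\ \ Y[\varphi],\qquad\text{(b)}\ \ Y[\varphi_{x_1}],\qquad\text{(c)}\ \ Y[\varphi_{x_2}]+\|\nabla\varphi\|^2,
\]
with real, normalized $\varphi\in C_c^\infty(\RR^s)$.
\end{lemma}

\begin{proof}
We regard $H$ as an operator on all of $L^2(\RR^{sn})$. For density matrices $\tau$ of finite energy, let $F(\tau)\doteq\Tr\tau H-TS(\tau)$, where the entropy $S(\tau)$ is finite. If the range of $\tau$ consists of functions symmetric in $x_3,\dots,x_n$, then
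\begin{equation}\label{e.tag}
F(\tau)\ge F(\rho)-2T\ln n .
\end{equation}
Indeed, $e^{-H/T}$ has a positive kernel, so its product with any permutation has a non-negative trace. The partition function on this larger space is therefore at most $n!/(n-2)!$ times the bosonic one, and \eqref{e.tag} follows from the Gibbs variational principle. For $T=0$ it holds because the ground state of $H$ on $L^2(\RR^{sn})$ is symmetric.

Put $v_i\doteq u_i/\sqrt{2n}$ for $i\ge1$ and $v_0\doteq(1-\sum_{i\ge1}v_i^2)^{1/2}$. Since $v_0^2\ge1/2$, the Cauchy--Schwarz inequality gives $\sum_{i\ge0}|\nabla v_i|^2\le D$. We write $v_i\rho v_i=q_i\tau_i$ with normalized $\tau_i$. The localization formula $\sum_iv_iHv_i=H+\sum_i|\nabla v_i|^2$ \cite{CFKS} shows that $\sum_iq_i\Tr\tau_iH\le\Tr\rho H+D$.

Moreover, $\rho=\sum_i\rho^{1/2}v_i^2\rho^{1/2}$, and the terms have the same non-zero eigenvalues as $q_i\tau_i$. The standard upper bound on the entropy of a mixture \cite{We} gives $S(\rho)\le\sum_iq_iS(\tau_i)+\ln(n+1)$. Thus
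\[
\sum_{i\ge0}q_i\,(F(\tau_i)-F(\rho))\le D+T\ln(n+1).
\]
The term $i=0$ is non-negative because $\tau_0$ is bosonic, and the other terms are all equal. We may assume that $q\doteq\Tr\sigma\le1$ is positive and put $\tau\doteq\sigma/q$. For any $\tau'$ to which \eqref{e.tag} applies, we get
\begin{equation}\label{e.compare}
q\,(F(\tau)-F(\tau'))\le2D+4T\ln(n+1).
\end{equation}

Let $\gamma$ and $\hat\tau$ be the reductions of $\tau$ to particle $1$ and to the other particles, respectively. Writing $\tau=\sum_l|\psi_l\ra\la\psi_l|$, we put $\tau(y)\doteq\sum_l|\psi_l(y,\cdot)\ra\la\psi_l(y,\cdot)|$, so that $\int\tau(y)\,dy=\hat\tau$. In the three cases we choose
\[
\tau'=|\varphi\ra\la\varphi|\otimes\hat\tau,\qquad
\tau'=\int|\varphi_y\ra\la\varphi_y|\otimes\tau(y)\,dy,\qquad
\tau'=\iota\,\hat\tau\,\iota^*,
\]
where $\iota$ is the isometry $(\iota\psi)(x_1,\dots,x_n)=\varphi(x_1-x_2)\psi(x_2,\dots,x_n)$. In each case
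\[
\Tr\tau H-\Tr\tau'H=\Tr\tau\Bigl(h_1+\sum_{k>1}W(x_1-x_k)-Y\Bigr).
\]
In case (c) the extra term $\|\nabla\varphi\|^2$ comes from the kinetic energy of particle $2$; the mixed term vanishes since $\int\varphi\nabla\varphi=0$.

We also have $S(\tau')\ge S(\hat\tau)$. Equality holds in (a) and (c). In (b) it follows from $\tau'\le1\otimes\hat\tau$ and the operator monotonicity of the logarithm. Subadditivity of the entropy and the Gibbs principle for $h/2$ now give
\[
T(S(\tau)-S(\tau'))\le TS(\gamma)\le\tfrac12\Tr\gamma h+C .
\]
Inserting the last two displays into \eqref{e.compare} completes the proof.
\end{proof}

\subsection{Configurations of high local density}

We put $\eta=1/10$, $\alpha=1/100$ and $a=\alpha\eta$, and we fix $J\in\NN$ with $\eta(1+\alpha)^J>1$. Let $R_j=R_0+j(r+2)$, where $R_0\ge r+1$ will be chosen later. For $0\le j\le J$, let $0\le\theta_j\le1$ be smooth, equal to $1$ for $|x|\le R_j$ and to $0$ for $|x|\ge R_j+1$. The local particle numbers $M_j\doteq\sum_i\theta_j(x_i)^2$ satisfy $M_j\le M_{j+1}\le n$ and $|\nabla M_j|^2\le CM_j$. Since $s\le3$, the operator
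\begin{equation}
B_0\doteq\sum_{j<J}\theta_j\,(1+p^2)^{-7/4}\,\theta_j
\end{equation}
is of trace class. Its range lies in $L^2(O)$, where $O$ is the ball of radius $R_J$.

\begin{lemma}\label{l.high}
There are smooth symmetric functions $0\le\chi_0\le1$ on $\RR^{sn}$, with $|\nabla\chi_0|\le C$ and support in $\{M_0\le4n^\eta\}$, which have the following property. For every bounded $B\ge B_0$, the projections $Q\doteq1(\dG(B)\le n^a)$ satisfy $\lim_n\|Q(1-\chi_0)\Psi\|=0$.
\end{lemma}

\begin{proof}
Let $\kappa_l$, $l\ge0$, be a smooth partition of unity on $[0,\infty)$ with $|\kappa_l'|\le C2^{-l}$. We take $\kappa_0$ supported in $[0,2]$, and $\kappa_l$ in $[2^{l-1},2^{l+1}]$ for $l\ge1$. Let $\chi_0$ be the sum of the $\kappa_l(M_0)$ with $2^{l-1}<n^\eta$. Then $1-\chi_0$ is a sum of at most $C(\ln n)^{J+1}$ non-zero functions
\[
\chi=\prod_{j=0}^J\kappa_{l_j}(M_j),\qquad|\nabla\chi|\le C,
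\]
for which the numbers $m_j\doteq2^{l_j-1}$ satisfy $m_0\ge n^\eta$ and $m_j\le n$. It suffices to show that $\|Q\chi\Psi\|\le Cn^{-a}$ for each of them.

By the choice of $J$, there is a first $j<J$ with $m_{j+1}\le m_j^{1+\alpha}$. We write $m=m_j$, $M=M_j$ and $\theta=\theta_j$. Then $m\ge n^\eta$, and on the support of $\chi$
\[
m\le M\le M_{j+1}\le4m^{1+\alpha}.
\]
We apply Lemma~\ref{l.replace}(b) to $u=(nm)^{1/2}\theta(x_1)\chi/M$. One has $\sum_iu_i^2=nm\chi^2/M\le n$. Since $\sum_i|\nabla\theta(x_i)|^2\le CM_{j+1}$ and $|\nabla(\chi/M)|\le C/M$, one can take $D=Cm^\alpha$.

For $\varphi$ we choose a fixed even function supported in the unit ball, rescaled to radius $\ell=m^{-1/4}$. At most $M_{j+1}$ particles lie within distance $r+1$ of $x_1$ if $\theta(x_1)\neq0$. The linear term in the Taylor expansion of $W$ drops out because $\varphi$ is even. So on the support of $u$
\[
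Y[\varphi_{x_1}]-\sum_{k>1}W(x_1-x_k)\le C(\ell^{-2}+\ell^2M_{j+1})\le Cm^{1/2+\alpha}.
\]
For $\Phi\doteq M^{-1}\chi\Psi$ the lemma therefore yields
\begin{equation}\label{e.kin}
m\,\la\Phi,\dG(\theta p^2\theta)\Phi\ra=\Tr\sigma p_1^2\le Cm^{1/2+\alpha}.
\end{equation}

Let $K=m^{1/4+2\alpha}$. We split $M=A+A'$ into the positive operators
\[
A\doteq\dG(\theta\,1(|p|\le K)\,\theta),\qquad A'\doteq\dG(\theta\,1(|p|>K)\,\theta),
\]
so that $\chi\Psi=A\Phi+A'\Phi$. Each term of $A'$ moves only one particle. Hence $A'\Phi$ is supported in $G=\{M\le4m^{1+\alpha}+1\}$. Using $A'\le M$, $A'\le K^{-2}\dG(\theta p^2\theta)$ and \eqref{e.kin}, we get
\[
\|A'\Phi\|^2\le\|1_GA'1_G\|\,\la\Phi,A'\Phi\ra\le Cm^{1+\alpha}K^{-2}m^{-1/2+\alpha}=Cm^{-2\alpha}.
\]
For the other part we use $A\le CK^{7/2}\dG(B)$ and $\la\Phi,M\Phi\ra\le1/m$. Since $K^{7/2}=m^{0.945}$ and $n^a\le m^\alpha$,
\[
\|QA\Phi\|^2\le\|QAQ\|\,\la\Phi,A\Phi\ra\le CK^{7/2}n^a/m\le Cm^{-2\alpha}.
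\]
Thus $\|Q\chi\Psi\|\le Cm^{-\alpha}\le Cn^{-a}$.
\end{proof}

\subsection{Configurations of low local density}

It remains to control $\chi_0\Psi$, the part of the state with few particles near the bottom of the trap. Here the sign of the forces matters.

\begin{lemma}\label{l.stable}
If $W$ is superstable, then $\|\chi_0\Psi\|\to0$. If $W$ is stable and $B\ge h^{-4}$, then $\|Q\chi_0\Psi\|\to0$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l.replace}(a) with $u=\chi_0$ and a fixed $\varphi$ supported in the unit ball. On the support of $u$ one has $Y\le C(1+M_0)\le Cn^\eta$. By symmetry,
\begin{equation}\label{e.low}
\la\chi_0\Psi,(\tfrac12\dG(h)+2V)\chi_0\Psi\ra\le Cn^{1+\eta}.
\end{equation}

If at least $n/2$ particles lie outside the ball of radius $n^\eta$, then $\sum_ix_i^2\ge n^{1+2\eta}/2$. Otherwise $\sum_qn_q^2\ge n^{2-3\eta}/C$. For superstable $W$ and large $n$, the operator in \eqref{e.low} is thus bounded from below by $n^{1+2\eta}/C$. Hence $\|\chi_0\Psi\|^2\le Cn^{-\eta}$.

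For stable $W$, let $\cE$ be the spectral subspace where $h\le n^{2\eta}$. By \eqref{e.low}, the component of $\chi_0\Psi$ with $N(\cE)<n/2$ has squared norm at most $Cn^{-\eta}$. The remaining component can be written as $N(\cE)\Phi$ with $\la\Phi,N(\cE)\Phi\ra\le2/n$. Since $N(\cE)\le n^{8\eta}\dG(B)$, we obtain $\|QN(\cE)\Phi\|^2\le2n^{8\eta+a-1}\to0$.
\end{proof}

In the unstable case the gas collapses, and we have to locate the resulting cluster. That it does not split is shown by the familiar argument of concentration compactness \cite{Li}.

\begin{lemma}\label{l.unstable}
If $W$ is unstable and $R_0$ is sufficiently large, then $\|\chi_0\Psi\|\to0$.
\end{lemma}

\begin{proof}
Probabilities refer to the distribution of positions in $\omega_n$. Let $\xi$ be the empirical measure of the positions, so that $V=n^2\cW(\xi)/2-nW(0)/2$. Put $I\doteq\sum_ix_i^2$.

\medskip\noindent\emph{Step 1: Energy.} Product states show that the ground state energy, hence $F(\rho)$, is at most $e_0n^2/2+o(n^2)$. Subadditivity of the entropy and the Gibbs principle give $TS(\rho)\le\frac12\omega_n(\dG(h))+Cn$. So $\omega_n(I/2+V)\le e_0n^2/2+o(n^2)$. Since $\cW(\xi)\ge e_0$, it follows that $\cW(\xi)\to e_0$ and $I/n^2\to0$ in probability.

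\medskip\noindent\emph{Step 2: Isolated particles.} Let $0\le\beta\le1$ be smooth, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge r+1$. Put $Z_i\doteq\sum_{k\ne i}\beta(x_i-x_k)$ and $b\doteq|e_0|/(16\|W\|_\infty)$. We call particle $i$ \emph{isolated} if $Z_i\le bn$. Let $U_i$ be the potential energy $I+V$ with particle $i$ omitted.

We choose $u=g_1(Z_1/n)\,g_2(U_1/n^2)$ with fixed smooth functions $0\le g_1,g_2\le1$. Here $g_1$ equals $1$ below $b$ and $0$ above $2b$, while $g_2$ equals $1$ below $e_0/3$ and $0$ above $e_0/4$. On the support of $u$ one has $\sum_{k>1}x_k^2\le Cn^2$, so $|\nabla U_1|^2\le Cn^3$. Hence we may take $D=C$.

We apply Lemma~\ref{l.replace}(c) with a fixed even $\varphi$ whose support is so small that
\[
Y\le C+x_2^2+\sum_{k>2}W(x_2-x_k)+|e_0|n/8 .
\]
In $\Tr\sigma Y$ we may average over the permutations of $x_2,\dots,x_n$. On the support of $u$, the average of the two middle terms is at most $2U_1/(n-1)\le-|e_0|n/2$. There one also has $\sum_{k>1}W(x_1-x_k)\ge-|e_0|n/8$. The lemma gives
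\[
\Tr\sigma\,(x_1^2/2+|e_0|n/4)\le C\ln n,\qquad\text{so}\qquad\Tr\sigma\,(1+|x_1|)\le Cn^{-1/2}\ln n .
\]
Since $U_i\le I+V+Cn$, Step 1 shows that all $U_i$ are below $e_0n^2/3$ with probability tending to one. On this event $u_i=1$ for every isolated particle. Therefore
\begin{equation}\label{e.iso}
\frac1n\sum_{i\ \mathrm{isolated}}(1+|x_i|)\to0\quad\text{in probability.}
\end{equation}

\noindent\emph{Step 3: The other particles form one cluster.} Choose $L\in\NN$ with $2\|W\|_\infty/L\le|e_0|b^2$ and put $d\doteq(L+2)(r+1)$. Suppose that two particles which are not isolated are further apart than $d$. The balls of radius $r+1$ about them have $\xi$-mass at least $b$ each. They are separated by $L$ disjoint concentric shells of width $r+1$, one of which has mass at most $1/L$. The parts of $\xi$ inside and outside this shell do not interact, and the squares of their masses add up to at most $1-2b^2$. Thus
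\[
\cW(\xi)\ge e_0(1-2b^2)-2\|W\|_\infty/L\ge e_0+|e_0|b^2 .
\]
By Step 1, the probability of this event tends to $0$.

\medskip\noindent\emph{Step 4: Position of the cluster.} The coordinate $n^{-1/2}\sum_ix_i$ decouples from the relative motion and has the Hamiltonian $h$. So $n^{-1}\sum_ix_i\to0$ in probability. By \eqref{e.iso}, the particles which are not isolated make up a fraction tending to $1$, and their center of mass also tends to $0$. By Step 3, they lie in the ball of radius $d+1$ about the origin with probability tending to one. For $R_0\ge d+1$, the probability of $M_0\le4n^\eta$ therefore tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.trap}]
If $W$ is superstable or unstable, we take $B=B_0$ and $\cK=L^2(O)$. Otherwise we take $\cK=L^2(\RR^s)$ and $B=B_0+h^{-4}$, which is of trace class for $s\le3$. Lemmas~\ref{l.high}--\ref{l.unstable} give $\|Q\Psi\|\to0$. So Proposition~\ref{p.all} applies with $\delta=1$.
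\end{proof}

\section{Conclusions}

Proper condensation and the Onsager--Penrose condition are both statements about largest eigenvalues of one-particle density matrices. The latter asks for linear growth. The former occurs in some limit point exactly when the growth, at whatever rate, survives all sufficiently small modifications of the states. The largest weight of the condensate is the size of the modification needed to stop that growth.

\medskip
For harmonically trapped bosons with smooth interactions of finite range, we have shown that all limit states contain proper condensates of weight one. Some questions about these states remain open. We have not shown that a single wave function serves all limit points, only that a finite dimensional space does. Nor have we shown that it can be taken to be a test function. For potentials which are stable but not superstable, we have not localized the condensate in a bounded region. Finally, the spaces of regular functions, whose orthogonal complements define the condensate wave functions in \cite{Bu1}, are still to be determined.

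\end{document}
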